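\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Extremality of equally spaced slits with arbitrary radial profile}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baernstein conjectured that, among discs slit along $n$ rotated copies of a set of radii, equally spaced
slits give the smallest integral means of the harmonic measure of the unit circle. Slits act as a
Schr\"odinger potential with coupling $-\infty$. We prove sharp inequalities of this kind for positive
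coupling, for every $n$ and every radial profile. For harmonic measure we do not settle the conjecture, but
we obtain its inequality at the origin up to a Hellinger term, and up to a factor smaller than $2$.
\end{abstract}

\section{Introduction}

Let $\DD$ be the unit disc, let $\TT$ be the unit circle, and let $Z=(\zeta_1,\dots,\zeta_n)$,
$\zeta_j=e^{i\theta_j}$, be distinct points of $\TT$. A compact set $K\subset(0,1)$ determines the
\emph{slit system}
$$
E=\zeta_1K\cup\dots\cup\zeta_nK .
$$
We write $\omega$ for the harmonic measure of $E$ at the origin in $\DD\setminus E$, and $U$ for the harmonic
measure of $\TT$ in $\DD\setminus E$, extended by zero. A star marks the objects associated with the $n$-th
roots of unity $Z^*$.

Evenly distributed sets tend to be extremal. This principle underlies Arcozzi's study of shrinking
condensers \cite{Ar}, where the extremal sets of the dyadic model split evenly at each generation, and
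Haliste's theorem on the capacity of $n$ arcs \cite{Hal}. It goes back to a question of Gonchar: is
$\omega\le\omega^*$? Dubinin \cite{Du} invented dissymmetrization to prove this for segments reaching the
circle; see \cite{Fr} for another proof. Solynin \cite{So} proved it for all segments. Baernstein \cite{Ba}
allowed any $K$, proved a stronger statement for $n\le3$, and conjectured it in general. We refer to
\cite{Be} for a survey of such problems.

\begin{conjecture}[Baernstein]\label{conj}
For all $n$, $Z$, $K$, all $0<r<1$ and all real $\lambda$,
$$
\int_0^{2\pi}(U(re^{i\theta})-\lambda)_+\,d\theta\ \ge\ \int_0^{2\pi}(U^*(re^{i\theta})-\lambda)_+\,d\theta .
$$
In particular, $\omega\le\omega^*$.
\end{conjecture}

Dissymmetrization transplants a test function, so it compares quantities given by a minimum principle, such
as capacities and eigenvalues. The value of a solution at a point is not such a quantity. The known proofs for
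segments bridge this gap by conformal methods that use the connectedness of the slits. I know of no published
sharp inequality for the integral means of solutions which holds for every $n$ and every radial profile. The
main result of this article is an inequality of that kind.

\medskip

Let $\nu$ be a positive Radon measure on $(0,1)$, and let $\nu_Z$ be the sum of its $n$ copies on the radii
through $\zeta_1,\dots,\zeta_n$. Consider the equation $-\Delta u=2\pi\epsilon\,u\,\nu_Z$, with $u=1$ on
$\TT$. If $K$ is a finite union of intervals and $\nu$ is length on $K$, then $U$ is the limit of the solutions
as $\epsilon\to-\infty$. We take $\epsilon>0$ and absorb it into $\nu$. Let
$$
g(z,w)=\log\left|\frac{1-z\bar w}{z-w}\right|
$$
be the Green function of $\DD$, and let $f\ge0$ be a radial Borel function, finite off the origin. The minimal
nonnegative solution of $u=f+\int g(\cdot,w)u(w)\,d\nu_Z(w)$, with values in $[0,\infty]$, is
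\begin{equation}\label{series}
u=\sum_{k\ge0}u_k,\qquad u_0=f,\qquad u_{k+1}(z)=\int g(z,w)\,u_k(w)\,d\nu_Z(w).
\end{equation}
The choice $f=1$ gives the boundary value problem above. The choice $f=\log(1/|z|)$ gives the Green function
of the Schr\"odinger operator with pole at the origin.

\begin{theorem}\label{main}
Let $n$, $Z$, $\nu$, $f$ be arbitrary and let $0<r<1$. Then
\begin{equation}\label{means}
\int_0^{2\pi}(u(re^{i\theta})-\lambda)_+^p\,d\theta\ \ge\ \int_0^{2\pi}(u^*(re^{i\theta})-\lambda)_+^p\,d\theta
\end{equation}
whenever $p\ge3/2$ and $\lambda\in\RR$, or $p\ge1$ and $\lambda\le0$. The same holds for each $u_k$, and
$u_k(0)\ge u_k^*(0)$ for all $k$. If $f=1$, $\nu\ne0$ and $u(0)=u^*(0)<\infty$, then $Z$ is a rotation of
$Z^*$.
\end{theorem}

Thus equal spacing minimizes all $L^p$ means, $1\le p\le\infty$. Integrating the case $p=2$ in $\lambda$, we
see that it also minimizes the means of $\Phi(u)$ whenever $\Phi$ and $\Phi'$ are increasing and convex. For
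$f=1$, Kac's formula \cite{FP} identifies $k!\,u_k(0)$ with the $k$-th moment of the $\nu$-weighted local
time that Brownian motion, run from $0$ to $\TT$, spends on the slits. So every moment of this local time is
smallest for equal spacing. The inequality $\omega\le\omega^*$ is the corresponding assertion about its atom
at zero. The closest earlier result for positive coupling is due to Exner and Lotoreichik \cite{EL}. It
concerns the lowest eigenvalue of a star of equal segments, which is a variational quantity.

We return to harmonic measure. Let $\beta_j$ be harmonic measure from $0$ on the slit $\zeta_jK$, regarded as
a measure on $K$. Put $\beta=\sum_j\beta_j$ and $b_j=d\beta_j/d\beta$, so that $\omega=\int\sum_jb_j\,d\beta$.
The inequality $\omega\le\omega^*$ holds if the arithmetic mean of the densities is replaced by their mean of
order $1/2$.

\begin{theorem}\label{hellinger}
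For all $n$, $Z$, $K$,
$$
\frac1n\int_K\Big(\sum_j\sqrt{b_j}\Big)^2d\beta\le\omega^*,
\quad\text{that is,}\quad
\omega\le\omega^*+\frac1n\sum_{j<l}\int_K\big(\sqrt{b_j}-\sqrt{b_l}\,\big)^2d\beta .
$$
\end{theorem}

There is also a bound in which the error factor depends only on the angles.

\begin{theorem}\label{factor}
Let $\alpha_1,\dots,\alpha_n$ be the angles between consecutive rays. For all $K$,
$$
\omega\le\Big(1+\frac1{4\pi}\sum_j\Big|\alpha_j-\frac{2\pi}n\Big|\Big)\,\omega^* .
$$
The factor is always smaller than $2$.
\end{theorem}

Both theorems are equalities for $Z=Z^*$.

Part of the method works in space. Let $d\ge3$, write the points of $\RR^d$ as
$(z,y)\in\CC\times\RR^{d-2}$, and let $\TT$ act by rotating $z$. Replace $\DD$ by the unit ball, $g$ by its
Green function, and the radius $(0,1)$ by $\{(s,y):s>0,\ s^2+|y|^2<1\}$. Let $f\ge0$ be invariant under $\TT$.

\begin{theorem}\label{space}
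In every dimension $d\ge3$, the mean of $u_k$ over each orbit of $\TT$ is at least that of $u_k^*$, for all
$k$. In particular $u(0)\ge u^*(0)$. Theorem \ref{hellinger} also holds in the ball.
\end{theorem}

Two things are not proved here. Conjecture \ref{conj} is not settled: Theorems \ref{hellinger} and
\ref{factor} have error terms. For positive coupling, we do not obtain \eqref{means} when $1\le p<3/2$ and
$\lambda>0$.

We first solve a finite problem, in Section \ref{finite}, about the $n\times n$ matrix of the Poisson kernel
at the points $\zeta_j$. Its quadratic form has a sharp lower bound. Such a bound cannot be iterated as it
stands, because different radii weight the rays differently. We turn it into an inequality for geometric
means, which can be iterated. In Section \ref{disc} we write the Green function as a positive mixture of
Poisson kernels, and the finite inequalities pass to the disc with no loss.

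Several ingredients are borrowed. For equal weights, the quadratic bound is a case of the universal
optimality of the regular polygon, due to Cohn and Kumar \cite{CK}. The iteration is in the spirit of the
path inequality of Blakley and Roy \cite{BR}, and the functional it preserves is the one used in Sinkhorn's
matrix scaling \cite{Si}. The test functions come from the Blaschke product with a prescribed Clark measure
\cite{Cl}. The proof of Theorem \ref{factor} cuts and pastes sectors, as Dubinin's does.

\section{Inequalities for the Poisson matrix}\label{finite}

\paragraph{The quadratic form.} Fix $0<\rho<1$ and put
$$
P_\rho(\theta)=\frac{1-\rho^2}{1-2\rho\cos\theta+\rho^2},\qquad
P_{jl}=P_\rho(\theta_j-\theta_l),\qquad \kappa=\kappa(\rho)=\frac{1+\rho^n}{1-\rho^n}.
$$
The Fourier series of $P_\rho$ gives
\begin{equation}\label{fold}
\sum_{l=1}^nP_\rho(\theta-2\pi l/n)=nP_{\rho^n}(n\theta).
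\end{equation}
In particular, for $Z^*$ every row of $P$ has sum $n\kappa$.

\begin{lemma}\label{quadratic}
For all $c\in\RR^n$,
$$
\sum_{j,l}P_{jl}c_jc_l\ge\kappa\Big(\sum_jc_j\Big)^2 .
$$
If equality holds for $c=(1,\dots,1)$, then $Z$ is a rotation of $Z^*$.
\end{lemma}

\begin{proof}
Put $w_j=\sqrt\rho\,\zeta_j$ and consider, in the Hardy space $H^2$,
$$
k(z)=\sum_j\frac{c_j}{1-\bar w_jz},\qquad \psi(z)=1-\prod_j\frac{\rho-\bar w_jz}{1-\bar w_jz}.
$$
Since $\Re(1-\rho e^{i\theta})^{-1}=(1+P_\rho(\theta))/2$, we have
$$
2\|k\|^2=\sum_{j,l}P_{jl}c_jc_l+\Big(\sum_jc_j\Big)^2 .
$$
The product in $\psi$ has modulus $\rho^{n/2}$ on $\TT$, equals $\rho^n$ at $0$, and vanishes at each $w_j$.
Hence $\|\psi\|^2=1-\rho^n$ and $\langle\psi,k\rangle=\sum_jc_j$. The Cauchy--Schwarz inequality gives the
claim, because $2/(1-\rho^n)-1=\kappa$.

If equality holds for $c=(1,\dots,1)$, then $k$ is a multiple of $\psi$, and evaluation at $0$ shows that
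$k=n\psi/(1-\rho^n)$. Let $Q(z)=\prod_j(1-\bar w_jz)=\sum_mq_mz^m$. Then $kQ=nQ-zQ'$ and
$\psi Q=Q(z)-\rho^nQ(z/\rho)$, so
$$
(n-m)\,q_m=n\,\frac{1-\rho^{n-m}}{1-\rho^n}\,q_m .
$$
The function $x\mapsto(1-\rho^x)/x$ is strictly decreasing for $x>0$. Therefore $q_m=0$ for $0<m<n$, and the
$w_j$ form a regular polygon.
\end{proof}

\paragraph{Geometric and harmonic means.} For $a\in[0,\infty]^n$ and $t\in[0,\infty]$, write $a\succeq t$ if
$$
\frac1n\sum_jc_ja_j\ge t\qquad\text{for all }c\in(0,\infty)^n\text{ with }\prod_jc_j=1 .
$$
For finite $a$ this says that $(\prod_ja_j)^{1/n}\ge t$. The linear formulation shows that the relation is
preserved by sums, nonnegative multiples and integrals.

\begin{lemma}\label{iterate}
Let $M$ be a symmetric $n\times n$ matrix with positive entries, and let $\kappa>0$ satisfy
$\sum M_{jl}c_jc_l\ge\kappa(\sum c_j)^2$ for all $c\in[0,\infty)^n$. Then:
\begin{itemize}
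\item[(a)] $\sum_{j,l}c_jM_{jl}a_l\ge\kappa\big(\sum_j\sqrt{c_ja_j}\big)^2$ for all $a,c\in[0,\infty)^n$;
\item[(b)] if $a\succeq t$, then $Ma\succeq n\kappa t$;
\item[(c)] the row means $r_j=\frac1n\sum_lM_{jl}$ satisfy $\frac1n\sum_j1/r_j\le1/\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry, the left side of (a) equals $\sum M_{jl}(c_ja_l+c_la_j)/2$. This is at least
$\sum M_{jl}\sqrt{c_ja_j}\sqrt{c_la_l}$, to which the hypothesis applies.

In (b) we may assume that $a$ is finite, since otherwise every entry of $Ma$ is infinite. If $\prod c_j=1$,
then (a) and the inequality of arithmetic and geometric means give
$$
\frac1n\sum_jc_j(Ma)_j\ge\frac\kappa n\Big(\sum_j\sqrt{c_ja_j}\Big)^2\ge n\kappa\Big(\prod_ja_j\Big)^{1/n}\ge n\kappa t .
$$
For (c), apply (a) with $a_j=1$ and $c_j=r_j^{-2}$. This gives $n\sum1/r_j\ge\kappa(\sum1/r_j)^2$.
\end{proof}

\paragraph{Test functions.} Put
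$$
F(z)=\frac1n\sum_j\frac{\zeta_j+z}{\zeta_j-z},\qquad B=\frac{F-1}{F+1}.
$$
The rational function $F$ has positive real part in $\DD$, is imaginary or infinite on $\TT$, and has
$F(0)=1$. So $B$ is a finite Blaschke product with $B(0)=0$. By the mean value property,
$\int_\TT B^m=0$ for $m\ge1$, hence $B$ preserves normalized arc length on $\TT$. For $Z^*$ we have
$B(z)=z^n$.

Call a function $\varphi$ on $[0,\infty]$ \emph{admissible} if
\begin{equation}\label{adm}
\varphi(x)=c+\int_{(0,\infty)}\sqrt{(1-x/a)_+}\ dm(a),
\end{equation}
where $c\ge0$ and $m$ is a finite positive measure.

\begin{lemma}\label{test}
Let $\varphi$ be admissible, and let $h$ be the harmonic extension to $\DD$ of
$e^{i\alpha}\mapsto\varphi(\tan^2(\alpha/2))$. Then, for $0<\rho<1$,
$$
\Big(\prod_jh\big(B(\rho\zeta_j)\big)\Big)^{1/n}\ge h(\rho^n).
$$
\end{lemma}

\begin{proof}
We may assume $\varphi\not\equiv0$. The map $w\mapsto(1+w)/(1-w)$ takes $\DD$ to the right half-plane and
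$e^{i\alpha}$ to $i\cot(\alpha/2)$. Thus $h(B(z))=\tilde h(F(z))$ and $h(\rho^n)=\tilde h(\kappa)$, where
$\tilde h$ is the Poisson integral of $iy\mapsto\varphi(y^{-2})$.

This boundary function is bounded, even, and nondecreasing in $|y|$. It is therefore a constant minus a
positive mixture of indicators of intervals centered at $0$. Among points with a given real part, such an
interval subtends the largest angle at the real point. Hence $\tilde h(W)\ge\tilde h(\Re W)$ for $\Re W>0$.
Moreover, $\Re F(\rho\zeta_j)$ is the row mean $r_j$ of the matrix $P$. Setting $\chi(x)=\tilde h(1/x)$, we
obtain
\begin{equation}\label{real}
h\big(B(\rho\zeta_j)\big)\ge\chi(1/r_j),\qquad h(\rho^n)=\chi(1/\kappa).
\end{equation}

The function $Y\mapsto\tilde h(1/Y)$ is the Poisson integral of $iy\mapsto\varphi(y^2)$. The bounded
harmonic function $\Re\big(\sqrt{1+Y^2/a}-Y/\sqrt a\big)$ in the right half-plane has boundary values
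$\sqrt{(1-y^2/a)_+}$. By \eqref{adm},
$$
\chi(x)=c+\int\exp\big(-\operatorname{arcsinh}(x/\sqrt a)\big)\,dm(a),\qquad x>0 .
$$
Each integrand is decreasing and logarithmically convex in $x$, because $\operatorname{arcsinh}$ is concave
on $(0,\infty)$. By H\"older's inequality, $\chi$ is logarithmically convex, and it is nonincreasing.
Jensen's inequality and Lemmas \ref{quadratic} and \ref{iterate}(c) now give
$$
\frac1n\sum_j\log\chi(1/r_j)\ge\log\chi\Big(\frac1n\sum_j1/r_j\Big)\ge\log\chi(1/\kappa).
$$
Together with \eqref{real}, this proves the lemma.
\end{proof}

The square root in \eqref{adm} is the source of the exponent $3/2$ in Theorem \ref{main}. For the indicator
of $[0,1]$ one gets $\chi(x)=\frac2\pi\operatorname{arccot}x$, which is not logarithmically convex near $0$.

\section{Green potentials vs.\ Poisson matrices}\label{disc}

\paragraph{The Green function as a mixture.} For $0<r,s<1$, let $I(r,s)$ be the interval from $rs$ to
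$\min(r/s,s/r)$. Then
\begin{equation}\label{mixture}
g(re^{i\theta},s)=\int_{I(r,s)}P_\rho(\theta)\,\frac{d\rho}{2\rho}.
\end{equation}
Indeed, $P_\rho(\theta)/2\rho$ is the derivative in $\rho$ of $\log\big(\sqrt\rho/|1-\rho e^{i\theta}|\big)$,
and evaluating this at the two endpoints gives $g$. By \eqref{fold}, the potential of a unit mass divided
equally among the points $se^{2\pi il/n}$ is
\begin{equation}\label{gstar}
g^*(re^{i\theta},s):=\frac1n\,g(r^ne^{in\theta},s^n)=\int_{I(r,s)}P_{\rho^n}(n\theta)\,\frac{d\rho}{2\rho}.
\end{equation}

Let $\Lambda_r$ be the measure $d\nu(s)\,d\rho/2\rho$ on the set $\{(s,\rho):\rho\in I(r,s)\}$. The functions
$u_k^*$ are invariant under rotation by $2\pi/n$, so the recursion \eqref{series} reads
\begin{align}
u_{k+1}(re^{i\theta})&=\int\sum_lP_\rho(\theta-\theta_l)\,u_k(s\zeta_l)\,d\Lambda_r(s,\rho),\label{rec}\\
u^*_{k+1}(re^{i\theta})&=n\int P_{\rho^n}(n\theta)\,u^*_k(s)\,d\Lambda_r(s,\rho).\label{recstar}
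\end{align}

\begin{lemma}\label{rays}
For all $k\ge0$ and $0<r<1$,
$$
\big(u_k(r\zeta_1),\dots,u_k(r\zeta_n)\big)\succeq u_k^*(r).
$$
The same holds for $u$ and $u^*$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear, because $f$ is radial. Assume the claim for $k$, and take
$\theta=\theta_1,\dots,\theta_n$ in \eqref{rec}. By Lemmas \ref{quadratic} and \ref{iterate}(b), the vector of
integrands is $\succeq n\kappa(\rho)u_k^*(s)$. Integrate, and use \eqref{recstar} with $\theta=0$. Summing
over $k$ gives the last assertion.
\end{proof}

We need a supply of admissible functions. The next lemma is proved at the end of the article.

\begin{lemma}\label{profiles}
Let
$$
V(x)=c+\int\frac{d\mu(b)}{b+x},
$$
where $c\ge0$ and $\mu$ is a finite positive measure with compact support in $(0,\infty)$. Then
$(V-\lambda)_+^q$ is admissible if $q\ge1/2$ and $\lambda\in\RR$, or if $q>0$ and $\lambda\le c$.
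\end{lemma}

\paragraph{Proofs of the main theorems.}\mbox{}

\smallskip

\begin{proof}[Proof of Theorem \ref{main}]
Fix $r$, and let $\Phi(x)=(x-\lambda)_+^p$ on $[0,\infty)$. For an integer $N\ge2$, put
$t(s,\rho)=\min(u^*(s),N)$ if $1/N\le s\le1-1/N$ and $\rho\le1-1/N$, and $t(s,\rho)=0$ otherwise. Then $t$ is
integrable with respect to $\Lambda_r$. Define
$$
v_N(e^{i\alpha})=f(r)+n\int P_{\rho^n}(\alpha)\,t(s,\rho)\,d\Lambda_r(s,\rho).
$$
This function is continuous on $\TT$. By \eqref{recstar}, summed over $k$, $v_N(e^{in\theta})$ increases to
$u^*(re^{i\theta})$ as $N\to\infty$.

With $x=\tan^2(\alpha/2)$ we have
$$
P_{\rho^n}(\alpha)=\kappa^{-1}+\frac{\kappa^{-1}(1-\kappa^{-2})}{\kappa^{-2}+x}.
$$
So $v_N(e^{i\alpha})=V(x)$, with $V$ as in Lemma \ref{profiles}. By that lemma, with $q=p-1$, the function
$\Phi'\circ V$ is admissible. If $p=1$ and $\lambda\le0$, it is simply the constant $1$. Put
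$H=\Phi'(v_N)$, and let $h$ be its harmonic extension.

Below, integrals over $\TT$ are with respect to normalized arc length, and $u_r(\zeta)=u(r\zeta)$. The
harmonic extension of $H\circ B$ is $h\circ B$, and $B(0)=0$. Hence \eqref{rec}, summed over $k$, gives
$$
\int_\TT(H\circ B)\,u_r=f(r)h(0)+\int\sum_lh\big(B(\rho\zeta_l)\big)\,u(s\zeta_l)\,d\Lambda_r(s,\rho).
$$
Unless $H\equiv0$, the numbers $h(B(\rho\zeta_l))$ are positive, and by Lemma \ref{test} their geometric mean
is at least $h(\rho^n)$. By Lemma \ref{rays}, the sum over $l$ is then at least $n\,h(\rho^n)\,t(s,\rho)$.
In all cases,
\begin{equation}\label{pairing}
\int_\TT(H\circ B)\,u_r\ \ge\ f(r)h(0)+n\int h(\rho^n)\,t\,d\Lambda_r\ =\ \int_\TT H\,v_N .
\end{equation}
By the convexity of $\Phi$,
$$
\Phi(u_r)\ge\Phi(v_N\circ B)+(H\circ B)\,(u_r-v_N\circ B)\qquad\text{on }\TT .
$$
Integrate this, and use \eqref{pairing} and the fact that $B$ preserves arc length. We find
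$\int_\TT\Phi(u_r)\ge\int_\TT\Phi(v_N)$, and \eqref{means} follows by monotone convergence.

The same argument applies to $u_k$, $k\ge1$: replace $f(r)$ by $0$, and replace $u$, $u^*$ under the integrals
with respect to $\Lambda_r$ by $u_{k-1}$, $u^*_{k-1}$. For $k=0$ there is nothing to prove.

At the origin, Lemma \ref{rays} gives
$$
u_{k+1}(0)=\int\log\frac1s\ \sum_ju_k(s\zeta_j)\,d\nu(s)\ \ge\ n\int\log\frac1s\ u_k^*(s)\,d\nu(s)=u^*_{k+1}(0).
$$
Suppose finally that $f=1$, $\nu\ne0$ and $u(0)=u^*(0)<\infty$. Then $u_2(0)=u_2^*(0)<\infty$, and so
$$
\int\log\frac1r\int\Big(\sum_{j,l}P_\rho(\theta_j-\theta_l)-n^2\kappa(\rho)\Big)\,d\Lambda_r(s,\rho)\,d\nu(r)=0 .
$$
The integrand is nonnegative and the measure is nonzero. Thus equality holds in Lemma \ref{quadratic} for
$c=(1,\dots,1)$ and some $\rho$, and $Z$ is a rotation of $Z^*$.
\end{proof}

In the next two proofs we may assume that $K$ is not polar, since otherwise $\omega=\omega^*=0$. We use two
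standard facts \cite{La}. First, harmonic measure on $E$ is the balayage onto $E$ of the unit mass at $0$. It
does not charge polar sets, and its Green potential is at most $\log(1/|z|)$ everywhere. Second, the Green
equilibrium measure of $E^*$ is invariant under rotation by $2\pi/n$, and its potential equals $1$
quasi-everywhere on $E^*$ and $\omega^*$ at $0$. So there is a positive measure $\mu^*$ on $K$ with
\begin{equation}\label{equilibrium}
\int g^*(r,s)\,d\mu^*(s)=1\ \text{ for quasi-every }r\in K,\qquad \int\log\frac1s\,d\mu^*(s)=\omega^* .
\end{equation}

\begin{proof}[Proof of Theorem \ref{hellinger}]
Put $dm=\frac1n(\sum_j\sqrt{b_j})^2d\beta$. Evaluate the potential of harmonic measure at the points
$r\zeta_j$ and average over $j$. Using \eqref{mixture}, Lemma \ref{iterate}(a) with $c_j=1/n$, and
\eqref{gstar}, we get
$$
\log\frac1r\ \ge\ \int_K\int_{I(r,s)}\frac1n\sum_{j,l}P_\rho(\theta_j-\theta_l)\,b_l(s)\,\frac{d\rho}{2\rho}\,d\beta(s)
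\ \ge\ \int_Kg^*(r,s)\,dm(s).
$$
Integrate with respect to $d\mu^*(r)$. The kernel $g^*(r,s)$ is symmetric, and $m\le\beta$ does not charge
polar sets. So \eqref{equilibrium} gives $\omega^*\ge m(K)$. The second form of the inequality follows from
$$
\sum_jb_j-\frac1n\Big(\sum_j\sqrt{b_j}\Big)^2=\frac1n\sum_{j<l}\big(\sqrt{b_j}-\sqrt{b_l}\big)^2 .
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
Use the coordinates $z=e^{-t+i\theta}$, $t>0$. Fix $s=e^{-\tau}\in K$, and put $w(t,\theta)=g^*(z,s)$. By
\eqref{gstar}, $w(t,\cdot)$ attains its minimum at $\theta=\pm\pi/n$, where its value is
$$
m(t)=\frac1n\log\frac{\cosh(n(t+\tau)/2)}{\cosh(n(t-\tau)/2)} .
$$
We have $m(0)=0$, $m(\infty)=\tau$, and
$$
-m''(t)=\frac n4\Big(\cosh^{-2}\frac{n(t-\tau)}2-\cosh^{-2}\frac{n(t+\tau)}2\Big)>0 .
$$
The derivatives of $m$ decay exponentially, so integration by parts gives $\int_0^\infty t\,|m''|\,dt=\tau$.

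Let $J_j$ be the arc of length $2\pi/n$ centered at $\theta_j$, let $N=\sum_j1_{J_j}$, and define
$$
W(t,\theta)=m(t)+\sum_j\big(w(t,\theta-\theta_j)-m(t)\big)\,1_{J_j}(\theta).
$$
Every term of the sum is nonnegative, so $W(t,\theta_j)\ge w(t,0)$ for each $j$. The $j$-th term vanishes,
together with its gradient, at the endpoints of $J_j$. Hence, in the sense of distributions in $(t,\theta)$,
$$
-\Delta W=\frac{2\pi}n\sum_j\delta_{(\tau,\theta_j)}+(1-N(\theta))\,|m''(t)| .
$$
Also $W$ vanishes at $t=0$ and is bounded as $t\to\infty$. It is therefore the Green potential of the right
side divided by $2\pi$. Since $1-N\le1_{\{N=0\}}$, it follows that $W\le W_s$, where
$$
W_s(z)=\frac1n\sum_jg(z,s\zeta_j)+\frac1{2\pi}\int_{\{N=0\}}\int_0^\infty g(z,e^{-t+i\theta})\,|m''(t)|\,dt\,d\theta .
$$

Let $\delta$ be the proportion of the circle on which $N=0$. Since $\sum\alpha_j=2\pi$,
$$
\delta=\frac1{2\pi}\sum_j\Big(\alpha_j-\frac{2\pi}n\Big)_+=\frac1{4\pi}\sum_j\Big|\alpha_j-\frac{2\pi}n\Big|,
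$$
and $\delta<1$. We have shown that $W_s$ is the potential of a positive measure, with
$$
W_s(r\zeta_j)\ge g^*(r,s)\ \text{ for all }r,j,\qquad W_s(0)=(1+\delta)\log\frac1s .
$$
By \eqref{equilibrium}, the positive superharmonic function $\int W_s\,d\mu^*(s)$ is at least $1$
quasi-everywhere on $E$, and equals $(1+\delta)\omega^*$ at the origin. This value is therefore at least
$\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
We need substitutes for \eqref{mixture} and Lemma \ref{quadratic}. Let $X=(re^{i\theta},y)$ and $X'=(s,y')$
lie in the ball, with $r,s>0$. Put $A=r^2+s^2+|y-y'|^2$ and $D=(1-|X|^2)(1-|X'|^2)$. Up to a positive
constant, the Green function is
$$
(A-2rs\cos\theta)^{1-d/2}-(A+D-2rs\cos\theta)^{1-d/2}
=\frac{d-2}2\int_0^D(A+\tau-2rs\cos\theta)^{-d/2}\,d\tau .
$$
For $\tau>0$ the integrand has the form $a(\cos\theta)$, where $a$ is positive and absolutely monotone on
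$[-1,1]$.

For such a function $a$, the proof of the universal optimality of the regular polygon
\cite[Theorem 1.2 and \S\S4--6]{CK} provides a polynomial $T(\theta)=\sum_{m\ge0}T_m\cos m\theta$ with
$$
T_m\ge0,\qquad T(\theta)\le a(\cos\theta),\qquad nT_0-T(0)=\sum_{l=1}^{n-1}a(\cos(2\pi l/n)).
$$
Consequently, for $c\in[0,\infty)^n$,
\begin{align*}
\sum_{j,l}a(\cos(\theta_j-\theta_l))\,c_jc_l
&\ge\sum_{j,l}T(\theta_j-\theta_l)\,c_jc_l+(a(1)-T(0))\sum_jc_j^2\\
&\ge\Big(T_0+\frac{a(1)-T(0)}n\Big)\Big(\sum_jc_j\Big)^2 .
\end{align*}
The constant in the last line is $\frac1n\sum_{l=0}^{n-1}a(\cos(2\pi l/n))$, which is the row mean for $Z^*$.
So Lemma \ref{iterate} applies with this constant as $\kappa$.

The proofs of Lemma \ref{rays} and Theorem \ref{hellinger} used only the mixture representation and Lemma
\ref{iterate}(a),(b). They carry over, with $\log(1/|z|)$ replaced by the Green function with pole at $0$.
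Finally, the mean of $u_{k+1}$ over the orbit of a point $X$ is
$$
\int\bar g(X,X')\sum_ju_k(\zeta_jX')\,d\nu(X'),
$$
where $\bar g$ is the Green function averaged over that orbit. By Lemma \ref{rays}, the sum is at least
$nu_k^*(X')$.
\end{proof}

It remains to verify the lemma on admissible functions.

\medskip

\begin{proof}[Proof of Lemma \ref{profiles}]
Positive mixtures of admissible functions are admissible, provided that the mixture is finite at $x=0$. For
$\tau>0$, $a>0$ and $\gamma>1/2$ there are positive constants $C_\tau$, $C_\gamma$ such that
$$
e^{-\tau x}=C_\tau\int_0^\infty\sqrt{(b-x)_+}\,e^{-\tau b}\,db,\qquad
(a-x)_+^\gamma=C_\gamma\int_0^a\sqrt{(b-x)_+}\,(a-b)^{\gamma-3/2}\,db .
$$
So $e^{-\tau x}$ is admissible for $\tau\ge0$, and $(a-x)_+^\gamma$ is admissible for $\gamma\ge1/2$. For
$q\ge1/2$, the same is then true of
\begin{equation}\label{product}
(a-x)_+^q\,e^{-\tau x}=e^{-\tau a}\sum_{l\ge0}\frac{\tau^l}{l!}\,(a-x)_+^{q+l}.
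\end{equation}

We claim that, if $R$ has the form prescribed for $V$ and $q>0$, then
\begin{equation}\label{laplace}
R(x)^q=\int_{[0,\infty)}e^{-\tau x}\,d\eta(\tau)
\end{equation}
for a finite positive measure $\eta$. Suppose first that the measure defining $R$ has finite support. The
zeros and poles of $R$ then interlace. So $R$ is a nonnegative constant times a product of factors
$(x+b')/(x+b)$ with $0<b<b'$, and at most one factor $1/(x+b)$. The $q$-th powers of these factors are
$\exp\big(q\int_b^{b'}(x+\sigma)^{-1}d\sigma\big)$ and $(x+b)^{-q}$, which are completely monotone. Complete
monotonicity is preserved by products and pointwise limits, so $R^q$ is completely monotone in general. It is
also bounded, and \eqref{laplace} follows from Bernstein's theorem.

If $\lambda\le c$, apply \eqref{laplace} to $R=V-\lambda$. If $\lambda\ge V(0)$, then $(V-\lambda)_+=0$. In
the remaining case, $\lambda=V(a)$ for some $a>0$, and
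$$
(V(x)-\lambda)_+^q=(a-x)_+^q\,R(x)^q,\qquad R(x)=\int\frac{d\mu(b)}{(b+a)(b+x)} .
$$
For $q\ge1/2$, this is admissible by \eqref{laplace} and \eqref{product}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} N. Arcozzi, \emph{Capacity of shrinking condensers in the plane}, arXiv:1108.5325.
\bibitem{Ba} A. Baernstein II, \emph{On the harmonic measure of slit domains}, Complex Variables Theory Appl.
9 (1987), 131--142.
\bibitem{Be} D. Betsakos, \emph{Geometric theorems and problems for harmonic measure}, Rocky Mountain J.
Math. 31 (2001), 773--795.
\bibitem{BR} G. R. Blakley and P. Roy, \emph{A H\"older type inequality for symmetric matrices with
nonnegative entries}, Proc. Amer. Math. Soc. 16 (1965), 1244--1245.
\bibitem{Cl} D. N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Analyse Math. 25
(1972), 169--191.
\bibitem{CK} H. Cohn and A. Kumar, \emph{Universally optimal distribution of points on spheres}, J. Amer.
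Math. Soc. 20 (2007), 99--148.
\bibitem{Du} V. N. Dubinin, \emph{On the change in harmonic measure under symmetrization}, Math. USSR-Sb. 52
(1985), 267--273.
\bibitem{EL} P. Exner and V. Lotoreichik, \emph{Optimization of the lowest eigenvalue for leaky star graphs},
arXiv:1701.06840.
\bibitem{FP} P. J. Fitzsimmons and J. Pitman, \emph{Kac's moment formula and the Feynman--Kac formula for
additive functionals of a Markov process}, Stochastic Process. Appl. 79 (1999), 117--134.
\bibitem{Fr} A. E. Fryntov, \emph{A simple proof of Dubinin's theorem}, Mat. Fiz. Anal. Geom. 2 (1995),
347--355.
\bibitem{Hal} K. Haliste, \emph{On an extremal configuration for capacity}, Ark. Mat. 27 (1989), 97--104.
\bibitem{La} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.
\bibitem{Si} R. Sinkhorn, \emph{A relationship between arbitrary positive matrices and doubly stochastic
matrices}, Ann. Math. Statist. 35 (1964), 876--879.
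\bibitem{So} A. Yu. Solynin, \emph{Harmonic measure of radial line segments and symmetrization}, Sb. Math.
189 (1998), 1701--1718.
\end{thebibliography}

\end{document}
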